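\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\orb}{orb}

\begin{document}

\title[No positive exponents on $J_\infty$]{No measures of positive exponent on $J_\infty$ for infinitely renormalizable quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f(z)=z^2+c$ be infinitely renormalizable, and let $J_\infty$ be the set of points that belong to the orbit of a small Julia set at every level of simple renormalization. Levin and Przytycki proved that $J_\infty$ carries no invariant probability measure of positive Lyapunov exponent if infinitely many of the renormalizations are satellite. We give a short proof of this theorem. The proof makes no use of the satellite assumption, so it also confirms their conjecture that the assumption can be dropped. It follows that the Lyapunov exponent at $c$ is zero for every infinitely renormalizable quadratic polynomial.
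\end{abstract}

\maketitle

\section{Introduction}

We study invariant measures of an infinitely renormalizable quadratic polynomial $f(z)=z^2+c$. When the renormalizations of $f$ form a precompact family (``complex bounds'', see \cite{Su}), the small Julia sets shrink to points. In general they need not shrink, as the examples of Douady and Hubbard show \cite{Mi0,So}. The question is whether the set that survives all the renormalizations can then carry expanding dynamics.

Recall that $f$ is {\it renormalizable} with period $p\ge2$ if $f^p$, restricted to some topological disc around $0$, is a polynomial-like map of degree two with connected filled Julia set \cite{DH}. This set is called a {\it small Julia set}. The renormalization is {\it simple} if any two of the $p$ forward images of the small Julia set share at most one point, and such a point separates neither of them. A simple renormalization is {\it primitive} if these images are disjoint, and {\it satellite} otherwise.

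Let $f$ be infinitely renormalizable. Then all its cycles are repelling, its Julia set $J$ is connected and equals the filled Julia set, and $f$ has infinitely many simple renormalizations \cite{McM}. Denote their periods by $p_1<p_2<\cdots$ and their small Julia sets by $J_n\ni0$. Put
$$\orb(J_n)=\bigcup_{j=1}^{p_n}f^j(J_n),\qquad J_\infty=\bigcap_{n\ge1}\orb(J_n).$$
The set $J_\infty$ is compact and forward invariant, and it contains the postcritical set $P=\overline{\{f^k(0):k\ge1\}}$. The Lyapunov exponent of an invariant probability measure $\mu$ on $J$ is $\chi(\mu)=\int\log|f'|\,d\mu$.

Levin and Przytycki showed in \cite{LP1} that no hyperbolic set lies in $J_\infty$. In \cite{LP2} they proved the following theorem for maps with infinitely many satellite renormalizations, and conjectured it for all infinitely renormalizable quadratic polynomials.

\begin{theorem}\label{main}
Let $f(z)=z^2+c$ be infinitely renormalizable. Then no invariant probability measure of $f:J_\infty\to J_\infty$ has positive Lyapunov exponent.
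\end{theorem}

\begin{remark}
The Lebesgue measure on $J_\infty$ has recently been studied, by a different method, in \cite{Pet,Lim}. For invariant measures we know of no earlier proof of Theorem \ref{main} that covers all primitive combinatorics.
\end{remark}

The consequences drawn in \cite{LP2} for satellite maps now hold for every infinitely renormalizable $f(z)=z^2+c$.

\begin{coro}\label{cor1}
If $\mu$ is an invariant probability measure on $J_\infty$, then $\chi(\mu)=0$ and $\supp\mu\subset P$.
\end{coro}

\begin{coro}\label{cor2}
We have $\limsup_{k\to\infty}\frac1k\log|(f^k)'(z)|\le0$ at each point $z\in J_\infty$, and $\lim_{k\to\infty}\frac1k\log|(f^k)'(c)|=0$.
\end{coro}

The last statement answers, in degree two, the question of Weixiao Shen recorded in \cite{LP2}.

Theorem \ref{main} is proved in Sections \ref{prel}--\ref{proof}, and the corollaries in Section \ref{cors}. The idea is as follows. A positive exponent provides a point of $f(J_n)$ with about $\mathrm{const}\cdot p_n$ nested discs around it, each blown up univalently to a fixed size by an iterate of $f$. None of these discs contains $c$. A curve of very low Green level needs a large hyperbolic length to pass from one disc to the next, whereas one period of a ray fixed by $f^{p_n}$ has length only $p_n\log2$. Because of this, the four external rays that bound $f(J_n)$ are trapped, one after another, in one of the discs. That disc then contains $c$, a contradiction.

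Three standard results are quoted: the description of a small Julia set by four rays, a bound of Denker, Przytycki and Urba\'nski that holds for all rational maps, and the Pesin theorem on inverse branches. They are stated in (B), (C) and (D) below. In contrast to \cite{LP2}, we need neither the accessibility theorem of \cite{Pr}, nor an invariant choice of rays, nor the Pommerenke--Levin--Yoccoz inequality, and there is no division into combinatorial cases.

Several ideas are borrowed. The plan of locating the non-separating fixed point of a renormalization near a typical point, and then enclosing a small Julia set in a disc on which inverse branches are univalent, is that of \cite{LP2}. The nested discs form a ``telescope'' in the sense of \cite{Pr}, and Proposition \ref{ray} is a weak form of the main theorem of that paper, which we prove directly. Measuring periodic rays in the hyperbolic metric is familiar from the landing theorem for such rays. What we add is the use of Lemmas \ref{short} and \ref{pull} to pass from one ray to all four.

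\section{Preliminaries}\label{prel}

We write $B(z,r)$ for the open disc with center $z$ and radius $r$. Distances and diameters are Euclidean.

\smallskip
{\bf (A)}. Let $G$ be the Green function of $\C\setminus J$ with pole at infinity, extended by zero to $J$. It is continuous and $G\circ f=2G$. For $t\in\R/\Z$ and $s\in\R$, let $R_t(s)$ be the point of the external ray $R_t$ at which $G=2^{-s}$. Thus
$$f(R_t(s))=R_{2t}(s-1).$$
If $R_t$ lands, we denote its landing point by $R_t(\infty)$. We write $R_t[a,b]=\{R_t(s):a\le s\le b\}$, and similarly for half-open intervals.

The hyperbolic length of a curve $\gamma$ in $\C\setminus J$ is
$$\ell(\gamma)=\int_\gamma\frac{|\nabla G|}{G}\,|dz|.$$
It is preserved by $f$. The arc $R_t[a,b]$ has length $(b-a)\log2$. The arc of the equipotential $\{G=2^{-s}\}$ over an interval of $\delta$ in the argument $t$ has length $2\pi\delta2^s$.

Let $\psi$ be the inverse B\"ottcher map composed with $\exp$, so that $G(\psi(w))=\operatorname{Re}w$. If $0<\operatorname{Re}w\le\pi$, then $\psi$ is univalent on $B(w,\operatorname{Re}w)$ and omits $J$. The Koebe $1/4$-theorem therefore gives $|\nabla G(z)|/G(z)\ge1/(4\dist(z,J))$ at $z=\psi(w)$. By compactness, $\dist(z,J)\to0$ uniformly as $G(z)\to0$. Hence
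\begin{equation}\label{dens}
\omega(h):=\inf_{0<G(z)\le h}\frac{|\nabla G(z)|}{G(z)}\to\infty\quad\text{as }h\to0.
\end{equation}

{\bf (B)}. We use the classical description of a simple renormalization by external rays; see \cite{Do} and \cite[Section 8]{Mi1}, or the summary in \cite[Section 2]{LP1}. For each $n$ there are angles $0<t_n<\tilde t_n<1$, of exact period $p_n$ under doubling, whose rays land at a common point $\beta_n$. The rays with the angles
$$t_n'=t_n+2^{-p_n}(\tilde t_n-t_n),\qquad \tilde t_n'=\tilde t_n-2^{-p_n}(\tilde t_n-t_n)$$
land at a common point $\beta_n'$. The domain $U_n$ between these two pairs of rays satisfies
\begin{equation}\label{inU}
c\in f(J_n)\subset U_n\cup\{\beta_n,\beta_n'\}.
\end{equation}

The arguments of the points of $U_n\setminus J$ lie in the two {\it windows} $[t_n,t_n']$ and $[\tilde t_n',\tilde t_n]$, each shorter than $2^{-p_n}$. By the formulas above, $f^{p_n}$ fixes the rays $R_{t_n}$ and $R_{\tilde t_n}$, and maps $R_{t_n'}$ to $R_{\tilde t_n}$ and $R_{\tilde t_n'}$ to $R_{t_n}$. All rays landing on a given cycle have the same period, so the points $\beta_n$ lie on distinct cycles. In particular, any one forward orbit meets $\{\beta_n,\beta_n'\}$ for at most one $n$.

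\smallskip
{\bf (C)}. By \cite[Lemma 3.4]{DPU}, there are $L\ge1$ and $\rho>0$ such that, for all $z\in J$, $0<\epsilon\le1$ and $k\ge1$, every component $V$ of $f^{-k}(B(z,\epsilon))$ satisfies
\begin{equation}\label{dpu}
\diam V\le L^k\epsilon^\rho.
\end{equation}
The lemma is stated there for an arbitrary rational map, in the spherical metric. Our sets $V$ lie in a fixed bounded region, so the change of metric affects only $L$.

\smallskip
{\bf (D)}. {\it Until the end of Section \ref{proof} we suppose that Theorem \ref{main} is false.} Passing to an ergodic component, we get an ergodic probability measure $\mu$ on $J_\infty$ with $\chi(\mu)>0$. Its lift $\tilde\mu$ to the space of full orbits $\tilde x=(x_i)_{i\in\Z}$, where $f(x_i)=x_{i+1}$, is ergodic under the shift.

Fix $\xi\in(e^{-\chi(\mu)},1)$. The Pesin theorem \cite[Theorem 11.2.3]{PU} provides positive measurable functions $r(\tilde x)$ and $C(\tilde x)$ with the following property. For $\tilde\mu$-almost every $\tilde x$ and all $k\ge0$, there is a univalent branch of $f^{-k}$ on $B(x_0,r(\tilde x))$ that sends $x_0$ to $x_{-k}$ and has derivative at most $C(\tilde x)\xi^k$ in modulus.

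Choose $r\in(0,1/4)$ and $C\ge1$ so that the set of $\tilde x$ with this property and with $r(\tilde x)>2r$, $C(\tilde x)\le C$ has positive measure. By the Birkhoff theorem, some orbit $(x_i)$ in $J_\infty$ visits this set under the shift at times $i\ge0$ that have a positive density. Fix this orbit, take $N$ with $C\xi^N<r$, and retain every $N$-th visit. We obtain a set $T\subset\N$ and $\kappa>0$ with
\begin{equation}\label{density}
\#(T\cap[0,u))=\kappa u+o(u)\quad\text{as }u\to\infty.
\end{equation}

For $i\in T$ and $0\le m\le i$, let $D_{m,i}$ be the component of the set $f^{-(i-m)}(B(x_i,2r))$ that contains $x_m$. It is a Jordan domain of diameter at most $C\xi^{i-m}$, and $f^{i-m}$ maps it univalently onto $B(x_i,2r)$. If $i<j$ are in $T$, then $D_{i,j}\subset B(x_i,r)$ by the choice of $N$. Therefore, for $m\le i$,
\begin{equation}\label{nest}
\overline{D_{m,j}}\subset\{z\in D_{m,i}:|f^{i-m}(z)-x_i|\le r\}.
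\end{equation}
If $m\ge1$, then $f$ maps $D_{m-1,i}$ univalently onto $D_{m,i}$. The only preimage of $c$ is the critical point, so
\begin{equation}\label{noc}
c\notin D_{m,i}\quad\text{for }m\ge1.
\end{equation}

{\bf (E)}. Fix $\lambda\in(0,1)$ so close to $1$ that
\begin{equation}\label{lambda}
\lambda^5>1/2\quad\text{and}\quad L^{1-\lambda^5}\xi^{\rho/2}<1.
\end{equation}
The orbit $(x_i)$, the set $T$ and all the constants chosen so far are independent of $n$.

Given $n$, write $p=p_n$. Since $x_0\in\orb(J_n)$, we can choose $m$ with
$$1\le m\le p\quad\text{and}\quad x_m\in f(J_n).$$
By (B), $x_m\in U_n$ for all large $n$. For $s>0$ put
$$i(s)=\min\{i\in T:i\ge m+s\},\qquad D(s)=D_{m,i(s)}.$$
The discs $D(s)$ contain $x_m$, do not increase with $s$, and satisfy $\diam D(s)\le C\xi^s$.

Let $s\ge p/2$, and let $I(s)=T\cap[m+\lambda s,\ m+\frac{1+\lambda}2s)$. As $m\le2s$, both ends of this interval are at most $3s$. So (\ref{density}) shows that, for all large $n$ and all $s\ge p/2$,
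\begin{equation}\label{count}
\#I(s)\ge\kappa(1-\lambda)s/3.
\end{equation}
In particular $I(s)$ is not empty, and using (\ref{nest}) we get
\begin{equation}\label{strict}
i(\lambda s)<m+s\le i(s),\qquad \overline{D(s)}\subset D(\lambda s).
\end{equation}

\section{External rays near a typical point}\label{rays}

A curve that stays very close to $J$ makes slow progress through the discs $D(s)$.

\begin{lemma}\label{slow}
The following holds for all large $n$ and all $s\ge p/2$. If a curve $\gamma\subset\{0<G\le2^{-s}\}$ meets $\overline{D(s)}$ and $\ell(\gamma)\le6s$, then $\gamma\subset D(\lambda s)$.
\end{lemma}

\begin{proof}
For $i\in I(s)$ consider the annulus
$$A_i=\{z\in D_{m,i}:|f^{i-m}(z)-x_i|>r\}.$$
By (\ref{nest}), these annuli are pairwise disjoint, lie in $D(\lambda s)$ and surround $\overline{D(s)}$. Suppose that $\gamma$ leaves $D(\lambda s)$. Then each $A_i$ contains a subarc $\gamma_i$ of $\gamma$ that joins its two boundary curves. The curve $f^{i-m}(\gamma_i)$ has Euclidean length at least $r$, and on it
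$$G\le2^{i-m-s}\le2^{-(1-\lambda)s/2}\le h_n:=2^{-(1-\lambda)p/4}.$$
Hence $\ell(\gamma_i)=\ell(f^{i-m}(\gamma_i))\ge r\,\omega(h_n)$. Summing with the help of (\ref{count}), we find $\ell(\gamma)\ge r\,\omega(h_n)\,\kappa(1-\lambda)s/3$. By (\ref{dens}), this exceeds $6s$ when $n$ is large.
\end{proof}

\begin{prop}\label{ray}
For all large $n$, one of the two windows of $U_n$ contains an angle $\tau$ such that $R_\tau(p)\in D(\lambda p)$.
\end{prop}

\begin{proof}
Since $J$ is compact and has no interior, there is $\eta>0$ such that every disc $B(z,r)$, $z\in J$, contains a point with $G\ge\eta$. Pulling back, we see that $D(s)$ contains a point with $G\ge\eta2^{m-i(s)}$.

Fix a large $n$. By (\ref{density}), $i(s)/s\to1$ as $s\to\infty$, so $\eta2^{m-i(s)}>2^{-s/\lambda}$ for large $s$. As $D(s)$ is connected and $G(x_m)=0$, it then contains a point with $G=2^{-s/\lambda}$. Moreover $D(s)\subset U_n$ for large $s$, because $x_m\in U_n$. Thus, for $s=\lambda^{-K}p$ with a large integer $K$, there is $\tau$ in one of the windows such that
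\begin{equation}\label{ind}
R_\tau(s/\lambda)\in D(s).
\end{equation}

Suppose that (\ref{ind}) holds for some $s\ge p$. The arc $R_\tau[s,s/\lambda]$ lies in $\{0<G\le2^{-s}\}$, meets $D(s)$ and has length less than $s$. By Lemma \ref{slow}, $R_\tau(s)\in D(\lambda s)$. This is (\ref{ind}) with $\lambda s$ in place of $s$. After $K+1$ such steps we arrive at $R_\tau(p)\in D(\lambda p)$.
\end{proof}

\section{Two lemmas}\label{lemmas}

From now on only five of the discs are needed:
$$\Delta_j=D(\lambda^jp),\qquad j=1,\dots,5.$$
By (\ref{lambda}) and (\ref{strict}), $\overline{\Delta_j}\subset\Delta_{j+1}$ for $1\le j\le4$ and large $n$. Each of the next two lemmas keeps a set that meets $\overline{\Delta_j}$ inside $\Delta_{j+1}$.

\begin{lemma}\label{short}
Let $n$ be large and $1\le j\le4$. If a curve $\gamma\subset\{0<G\le2^{-p}\}$ meets $\overline{\Delta_j}$ and $\ell(\gamma)\le3p$, then $\gamma\subset\Delta_{j+1}$.
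\end{lemma}

\begin{proof}
Apply Lemma \ref{slow} with $s=\lambda^jp\in[p/2,p]$.
\end{proof}

\begin{lemma}\label{pull}
Let $n$ be large and $1\le j\le4$. If a connected set $A$ meets $\overline{\Delta_j}$ and $f^p(A)\subset\Delta_5$, then $A\subset\Delta_{j+1}$.
\end{lemma}

\begin{proof}
Let $i=i(\lambda^{j+1}p)$, so that $\Delta_{j+1}=D_{m,i}$, and let $k=m+p-i$. By (\ref{strict}) and the definition of $i$, we have $1\le k\le(1-\lambda^5)p$. The set $A'=f^{i-m}(A)$ is connected, and
$$f^k(A')=f^p(A)\subset\Delta_5\subset B(x_m,C\xi^{p/2}).$$
So (\ref{dpu}) and (\ref{lambda}) give, for large $n$,
$$\diam A'\le C^\rho\bigl(L^{1-\lambda^5}\xi^{\rho/2}\bigr)^p<r.$$
By (\ref{nest}), $A'$ meets $\overline{B(x_i,r)}$. Hence $A'\subset B(x_i,2r)$. Thus $A$ is a connected subset of $f^{-(i-m)}(B(x_i,2r))$ that meets the component $D_{m,i}$, and so $A\subset D_{m,i}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

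Fix $n$ so large that $p\ge4$ and that Proposition \ref{ray} and Lemmas \ref{short} and \ref{pull} apply. We omit the index $n$ from the notation of (B). The boundary of the bounded open set $W=U\cap\{G<2^{-p}\}$ is contained in the union of the four arcs
\begin{align*}
H&=R_t[p,2p]\cup\{R_\tau(p):\tau\in[t,t']\}\cup R_{t'}[p,2p],\\
\tilde H&=R_{\tilde t}[p,2p]\cup\{R_\tau(p):\tau\in[\tilde t',\tilde t]\}\cup R_{\tilde t'}[p,2p],\\
\Lambda&=R_t[2p,\infty]\cup R_{\tilde t}[2p,\infty],\\
\Lambda'&=R_{t'}[2p,\infty]\cup R_{\tilde t'}[2p,\infty].
\end{align*}
We show that all four lie in $\Delta_5$.

By (A) and (B), each of $H$, $\tilde H$ has length at most $2p\log2+2\pi\le3p$. By Proposition \ref{ray}, one of them meets $\Delta_1$. The argument below is symmetric in the two windows, so we may assume that it is $H$. Lemma \ref{short} then gives
$$H\subset\Delta_2.$$

{\bf Step 1}: {\it $R_t[p,\infty]\subset\overline{\Delta_3}$; in particular, $\beta\in\overline{\Delta_3}$.}

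We check by induction that $R_t[p,kp]\subset\Delta_3$ for all $k\ge2$. For $k=2$ this arc is part of $H$. If the inclusion holds for $k$, then the arc $A=R_t[2p,(k+1)p]$ contains the point $R_t(2p)\in\Delta_2$, and $f^p(A)=R_t[p,kp]\subset\Delta_5$. By Lemma \ref{pull}, $A\subset\Delta_3$, which gives the inclusion for $k+1$.

\smallskip
{\bf Step 2}: {\it $R_{\tilde t}[p,\infty]\subset\Delta_5$ and $R_{\tilde t}(2p)\in\Delta_4$.}

The ray $R_{\tilde t}$ is unbounded and lands at $\beta\in\Delta_5$. So there is a largest $s\in\R$ with $R_{\tilde t}(s)\notin\Delta_5$. The set $A=R_{\tilde t}(s+p,\infty]$ is connected, contains $\beta\in\overline{\Delta_3}$, and satisfies $f^p(A)=R_{\tilde t}(s,\infty]\subset\Delta_5$. By Lemma \ref{pull}, $A\subset\Delta_4$.

Hence the arc $R_{\tilde t}[s,s+p]$, of length $p\log2$, meets $\overline{\Delta_4}$ and is not contained in $\Delta_5$. By Lemma \ref{short}, it cannot lie in $\{G\le2^{-p}\}$. This means that $s<p$, and both claims follow.

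\smallskip
{\bf Step 3}: {\it $\Lambda$, $\tilde H$ and $\Lambda'$ lie in $\Delta_5$.}

For $\Lambda$ this is contained in Steps 1 and 2. The arc $\tilde H$ contains the point $R_{\tilde t}(2p)\in\Delta_4$, so $\tilde H\subset\Delta_5$ by Lemma \ref{short}. The arc $\Lambda'$ contains the point $R_{t'}(2p)\in H\subset\Delta_2$, and
$$f^p(\Lambda')=R_{\tilde t}[p,\infty]\cup R_t[p,\infty]\subset\Delta_5.$$
So $\Lambda'\subset\Delta_3$ by Lemma \ref{pull}.

\smallskip
Thus the Jordan domain $\Delta_5$ contains $\partial W$, $\beta$ and $\beta'$. As $W$ is bounded, $\Delta_5$ contains $W$ too. By (\ref{inU}) we have $c\in W\cup\{\beta,\beta'\}$, hence $c\in\Delta_5$. Since $m\ge1$, this contradicts (\ref{noc}). \qed

\begin{remark}
The proof uses that each window has an end whose ray lands at $\beta$. For $z^d+c$ with $d\ge3$ there are $d$ windows and this is no longer so. We make no claim about that case.
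\end{remark}

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{cors}

Both deductions follow \cite[Section 6]{LP2}. We include them for completeness.

\begin{proof}[Proof of Corollary \ref{cor1}]
We may assume that $\mu$ is ergodic. Invariant probability measures on a Julia set have non-negative exponent \cite{Pr0}, so $\chi(\mu)=0$ by Theorem \ref{main}.

Suppose that $z\in\supp\mu\setminus P$, and take $\epsilon>0$ with $B(z,2\epsilon)\cap P=\emptyset$. The branches of $f^{-k}$ on $B(z,2\epsilon)$ are univalent and uniformly bounded. Their limits as $k\to\infty$ take values in $J$, which has no interior, so these limits are constant. Hence there is $k_0$ such that $|(f^k)'(w)|\ge2$ whenever $k\ge k_0$ and $f^k(w)\in B(z,\epsilon)$. A $\mu$-typical orbit visits $B(z,\epsilon)$ with frequency $\mu(B(z,\epsilon))>0$. Applying the chain rule between every $k_0$-th visit and the next, we get $\chi(\mu)>0$, a contradiction.
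\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $z\in J_\infty$. Choose a sequence of integers $k$ that realizes the upper limit and along which the measures $\frac1k\sum_{i<k}\delta_{f^i(z)}$ converge weakly. The limit $\mu$ is an invariant probability measure on $J_\infty$. As $\log|f'|$ is upper semicontinuous, the upper limit is at most $\chi(\mu)$, and $\chi(\mu)\le0$ by Theorem \ref{main}. Finally, by \cite{LPS}, $\liminf_{k\to\infty}\frac1k\log|(f^k)'(c)|\ge0$ for every quadratic polynomial without an attracting cycle in $\C$. Since $c\in J_\infty$, the limit at $c$ exists and equals zero.
\end{proof}

\end{document}
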